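\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}

\def\D{\mathcal D}
\def\Hyp{\mathcal H}
\def\eps{\varepsilon}

\begin{document}

\title{Unsplittable coverings with unit disks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is an {\em $m$-fold covering} of the plane if each point lies in $m$ or more of them. Pach and P\'alv\"olgyi showed that, however large $m$ is, some $m$-fold covering of the plane with open unit disks is not the union of two disjoint coverings. We give a short, self-contained proof. The finite part of the construction rests on one fact: a disk with the origin on its boundary contains arbitrarily short vectors $u$ such that $2u$ lies outside its closure. The rest of the plane is covered by inflating empty disks. The same method works for translates of every open convex body that is touched by two parallel lines at single smooth points, with no assumption on the curvature.
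\end{abstract}

\section{Introduction}

A family of planar sets is called an {\em $m$-fold covering} of a set $X$ if each point of $X$ lies in at least $m$ of them; for $m=1$ we speak of a {\em covering}. The family {\em splits} if its members can be colored with two colors so that both color classes cover $X$.

\smallskip

Whether thick coverings split is a basic question in the theory of packing and covering. It also arises when battery-powered sensors have to watch a region in shifts~\cite{B07}. Most of the work on it goes back to the following problem.

\begin{problem}[Pach, 1980~\cite{P80}]\label{prob}
Is there an $m$ for which all $m$-fold coverings of the plane with unit disks split?
\end{problem}

If the disks are replaced by translates of an open convex polygon, the answer is yes~\cite{P86,TT07,PT10}. For concave polygons, counterexamples were found by Pach, Tardos and T\'oth~\cite{PTT09} and by P\'alv\"olgyi~\cite{P10}. Problem~\ref{prob} itself was settled in 2013, in the negative. See~\cite{survey} for a survey of the later developments.

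\begin{thm}[Pach and P\'alv\"olgyi~\cite{PP}]\label{thm:disk}
For each $m\ge 1$, the plane has an $m$-fold covering with open unit disks that does not split.
\end{thm}

The only earlier proof we know is the original one. It passes to a dual problem and realizes a recursively defined hypergraph from~\cite{P10} by points and disks. This is done by a two-parameter induction that maintains six properties, verified by distance estimates in a number of cases. An analysis of minimal coverings of a disk then extends the example to the whole plane.

The proof given here needs no dualization, no induction on hypergraphs and no case-by-case estimates. The centers of the essential disks are the signed partial sums of a single sequence of vectors, and all incidences follow from the fact that these vectors are picked from one open set. The extension to the plane uses one inequality.

Several ingredients are borrowed. The coloring argument is that of P\'alv\"olgyi~\cite{P10}, unfolded into a walk down a binary tree. The idea of working at rapidly decreasing scales near the common point of two touching disks is due to Pach and P\'alv\"olgyi, and our configuration is a variant of theirs. Our {\em flat} sets are the sets of centers of their {\em exposed} families, and Claim~\ref{claim:three} is related to their observation on crossing boundary arcs. The inflation of empty disks is Delaunay's classical method~\cite{D34}. Our contribution is the shorter route through these ideas.

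\smallskip

Pach and P\'alv\"olgyi also proved Theorem~\ref{thm:disk} for open convex sets whose boundary has positive curvature at two points with parallel tangents. Since we do not estimate distances, we can do without curvature.

\begin{thm}\label{thm:convex}
Let $C$ be an open convex set in the plane with two parallel supporting lines. Suppose that each of them meets the closure of $C$ in a single point, and is the only supporting line at that point. Then, for each $m\ge 1$, the plane has an $m$-fold covering with translates of $C$ that does not split.
\end{thm}

In Section~\ref{sec:finite}, we construct an unsplittable $m$-fold covering of a finite set. In Section~\ref{sec:plane}, we extend it to the plane, which completes the proof of Theorem~\ref{thm:disk}. Section~\ref{sec:convex} describes the changes needed for Theorem~\ref{thm:convex}, and Section~\ref{sec:remarks} contains a few remarks.

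\numberwithin{thm}{section}
\section{A binary tree of unit disks}\label{sec:finite}

Let $D$ be the open unit disk around the origin, let $e=(0,1)$, and put $D_+=D+e$ and $D_-=D-e$. These two disks touch at the origin.

\begin{defi}
A vector $(x,y)$ is {\em flat} if it lies outside the closures of $D_+$ and $D_-$, that is, if $x^2+y^2>2|y|$. A point set is {\em flat} if the difference of any two distinct points of it is flat.
\end{defi}

Fix $m$, and let $n=2m-1$. A {\em word} is a sequence $s=s_1\ldots s_k$ of signs $+$ and $-$, with $0\le k\le n$. A word of length $n$ is called a {\em leaf}.

\begin{lem}\label{lem:centers}
One can assign a point $c(s)$ to each word $s$ so that the following hold for all words $r$ and $s$.
\begin{enumerate}
\item[\rm (a)] If $s$ begins with $r$ followed by the sign $\tau$, then $c(s)-c(r)\in D_\tau$.
\item[\rm (b)] If $r$ and $s$ have opposite signs in some position, then $c(s)-c(r)$ is flat and shorter than $2$.
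\end{enumerate}
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\begin{scope}
\clip (-1.5,-0.65) rectangle (1.6,1.3);
\fill[gray!25,even odd rule] (0,1) circle (1) (0,0.5) circle (0.5);
\draw (0,1) circle (1);
\draw (0,-1) circle (1);
\draw[dashed] (0,0.5) circle (0.5);
\end{scope}
\draw (0,0)--(1.02,0.4);
\fill (0,0) circle (0.02) node[below] {$0$};
\fill (0.51,0.2) circle (0.02);
\node at (0.58,0.32) {$u$};
\fill (1.02,0.4) circle (0.02) node[right] {$2u$};
\node at (-0.7,1.05) {$D_+$};
\node at (-0.45,-0.45) {$D_-$};
\end{tikzpicture}
\caption{If $u$ lies in the shaded crescent, then $u\in D_+$ and $2u$ is flat.}\label{fig}
\end{figure}

\begin{proof}
Let $K$ be the set of vectors $u\in D_+$ for which $2u$ is flat and $|u|<1$. This is the part of the crescent $y<x^2+y^2<2y$ that lies in $D$; see Figure~\ref{fig}. So $K$ is open, and it contains arbitrarily short vectors, for instance on the circle $x^2+y^2=\frac32y$.

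For $i=1,\ldots,n$ in turn, pick $v_i\in K$ with $|v_i|<\rho_j/n$ for all $j<i$, and then pick $\rho_i>0$ such that the $\rho_i$-neighborhood of $v_i$ lies in $K$. In this way,
$$v_i+\sum_{j>i}\lambda_jv_j\in K\qquad\mbox{whenever all }|\lambda_j|\le 1.$$
Set
$$c(s_1\ldots s_k)=s_1v_1+\ldots+s_kv_k.$$
In $c(s)-c(r)$, the terms coming from the common beginning of $r$ and $s$ cancel. What remains is $\tau u$ in case (a) and $\pm2u$ in case (b), for some $u\in K$.
\end{proof}

\begin{lem}\label{lem:finite}
There is a finite flat set $X$ and a finite family $\D$ of open unit disks which is an $m$-fold covering of $X$ that does not split.
\end{lem}

\begin{proof}
Let $\D$ consist of the disks $D+c(r)$, where $r$ runs over the words that are not leaves. By (a) and (b), these disks are distinct. In every leaf $s$, one of the two signs occurs at least $m$ times. Denote it by $\sigma(s)$, and let $X$ consist of the points
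$$p(s)=c(s)-\sigma(s)e,$$
one for each leaf. We have $p(s)\in D+c(r)$ if and only if $c(s)-c(r)\in D_{\sigma(s)}$. Thus, by (a) and (b),
\begin{equation}\label{incidence}
p(s)\in D+c(r)\;\;\Longleftrightarrow\;\; s\mbox{ begins with $r$ followed by }\sigma(s).
\end{equation}
In particular, $p(s)$ is covered once for each occurrence of $\sigma(s)$ in $s$, hence at least $m$ times.

Color the members of $\D$ arbitrarily with $+$ and $-$. Starting with the empty word, build a leaf $s$ by always appending to the current word $r$ the color of $D+c(r)$. By (\ref{incidence}), every disk containing $p(s)$ has color $\sigma(s)$. So the other color class does not cover $X$.

Finally, let $s\ne s'$ be leaves. By (b), the vector $d=c(s)-c(s')$ is flat and $|d|<2$. Interchanging $s$ and $s'$ if necessary, we may assume that $p(s)-p(s')$ is $d$ or $d+2e$. The latter vector is also flat: it lies above the $x$-axis, and it is outside the closure of $D_+$ because $d$ is outside the closure of $D_-$. Hence $X$ is flat.
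\end{proof}

\section{Adding empty disks -- Proof of Theorem~\ref{thm:disk}}\label{sec:plane}

Take $X$ and $\D$ from Lemma~\ref{lem:finite}. Call an open disk {\em empty} if it contains no point of $X$, and add all empty unit disks to $\D$. The points of $X$ are covered by the same disks as before. Thus, they are covered at least $m$ times, and the enlarged family still does not split. Theorem~\ref{thm:disk} therefore follows from the next lemma.

\begin{lem}\label{lem:empty}
If $X$ is a finite flat set, then every point $z\notin X$ lies in infinitely many empty unit disks.
\end{lem}

Flatness enters only through the following fact.

\begin{claim}\label{claim:three}
No circle of radius at most $1$ passes through three points of a flat set.
\end{claim}

\begin{proof}
Translate the center of the circle to the origin. Among any three of its points there are two, $(x,y)$ and $(x',y')$, with $xx'\ge0$. Then $(x-x')^2\le|x^2-x'^2|=|y^2-y'^2|$, and so
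$$(x-x')^2+(y-y')^2\le|y-y'|\,\big(|y+y'|+|y-y'|\big)\le 2|y-y'|,$$
as $|y+y'|+|y-y'|=2\max(|y|,|y'|)$. The difference of these two points is not flat.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:empty}]
It suffices to find an empty disk of radius larger than $1$ that contains $z$, because infinitely many unit disks inside it contain $z$. Suppose that there is none.

Inflate a small disk centered at $z$ until its boundary meets a point $p\in X$. Then dilate it from $p$ until there is a second point $q\in X$ on its boundary (there may be one already). Now take a closed half-plane bounded by the line $pq$ and containing $z$. Keeping $p$ and $q$ on the boundary, move the center along their bisector, in the direction pointing into this half-plane, until a third point of $X$ is on the boundary. The part of the disk in the half-plane only grows, so $z$ stays inside.

Each of the three steps must stop, since otherwise it would produce arbitrarily large empty disks containing $z$. The final disk is empty and contains $z$, so its radius is at most $1$. This contradicts Claim~\ref{claim:three}.
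\end{proof}

\section{Smooth points suffice -- Proof of Theorem~\ref{thm:convex}}\label{sec:convex}

By an affine transformation, we may assume that the two lines are $y=\pm1$, and that they touch $C$ at $\pm e$. The set $C$ is bounded, for otherwise its closure would contain a horizontal ray starting at $e$. Put $C_\pm=C\pm e$. In this section, a vector $d$ is called {\em flat} if neither $d$ nor $-d$ lies in $\overline{C_+}\cup\overline{C_-}$. The flat vectors form an open set.

\medskip
\noindent{\bf Lemma~\ref{lem:centers}'.} {\em Lemma~\ref{lem:centers} holds with $C_\pm$ in place of $D_\pm$.}

\begin{proof}
A non-horizontal line through the origin supports neither $C_+$ nor $C_-$. Hence it meets them in open segments $(0,a^+)$ and $(0,a^-)$, on opposite sides of the origin, and it meets their closures in $[0,a^+]$ and $[0,a^-]$. Choose $v^\pm\in(0,a^\pm)$ so close to $a^\pm$ that
$$|v^+-v^-|>\max(|a^+|,|a^-|).$$
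Then $v^+\in C_+$, $v^-\in C_-$, and $v^+-v^-$ is flat. The compact sets $\overline{C_\pm}$ meet the $x$-axis only at the origin, so $a^\pm\to0$ as the line tends to this axis. Thus, there are arbitrarily short pairs $v^\pm$ of this kind.

For $i=1,\ldots,n$ in turn, pick such a pair $v_i^\pm$, both vectors being shorter than $1$ and than $\rho_j/(2n)$ for all $j<i$. Then pick $\rho_i>0$ so that the $\rho_i$-neighborhood of $v_i^\pm$ lies in $C_\pm$, and that of $v_i^+-v_i^-$ consists of flat vectors shorter than $2$. Set $c(s_1\ldots s_k)=v_1^{s_1}+\ldots+v_k^{s_k}$. If the common beginning of $r$ and $s$ has length $i-1$, then $c(s)-c(r)$ is within $\rho_i$ of $v_i^\tau$ in case (a), and within $\rho_i$ of $\pm(v_i^+-v_i^-)$ in case (b).
\end{proof}

The proof of Lemma~\ref{lem:finite} now applies with $C$ in place of $D$. In its last step, we also note that $-d-2e$ lies below the $x$-axis, and is outside $\overline{C_-}$ because $-d$ is outside $\overline{C_+}$. As in Section~\ref{sec:plane}, it remains to prove the following.

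\medskip
\noindent{\bf Lemma~\ref{lem:empty}'.} {\em If $X$ is a finite flat set, then every point $z\notin X$ lies in infinitely many empty translates of $C$.}
\medskip

The role of disks is taken over by the {\em homothets} $\lambda C+w$, of {\em ratio} $\lambda>0$. The highest and lowest points of a homothet cut its boundary into two closed {\em arcs}. Of any three boundary points, two lie on the same arc.

\medskip
\noindent{\bf Claim~\ref{claim:three}'.} {\em If $p$ and $q$ lie on the same arc of a homothet of ratio at most $1$, then $p-q$ is not flat.}

\begin{proof}
The sets $\overline{C_\pm}$ are convex and contain the origin, so shortening a vector cannot make it flat. We may therefore assume that the homothet is $C_+$ and, by symmetry, that the arc is the right one. This arc is the graph $x=f(y)$ of a concave function on $[0,2]$ with $f(0)=f(2)=0$. Let $p=(f(y),y)$ and $q=(f(y'),y')$, named so that $f(y)\ge f(y')$.

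If $y\ge y'$, concavity gives $0\le f(y)-f(y')\le f(y-y')$, so that $p-q\in\overline{C_+}$. If $y<y'$, it gives $0\le f(y)-f(y')\le f(2+y-y')$, so that $p-q\in\overline{C_+}-2e=\overline{C_-}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:empty}']
A homothet $\lambda C+w$ with $\lambda>1$ is the union of the translates $C+c$ with $c\in(\lambda-1)C+w$. If it contains $z$, then $z\in C+c$ for a nonempty open set of such vectors $c$. So suppose, for a contradiction, that all empty homothets containing $z$ have ratio at most $1$.

As before, two dilations produce an empty homothet $H_0$ that contains $z$ and has two points $p,q\in X$ on its boundary. Let $p_0,q_0,z_0$ be the points of $\overline C$ corresponding to $p,q,z$. Every segment on the boundary of $C$ lies on one arc. By Claim~\ref{claim:three}', any such segment parallel to $pq$ is shorter than $pq$. In particular, the chord $p_0q_0$, which is at least as long as $pq$, passes through $C$.

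Move the line $p_0q_0$ parallel to itself, away from $z_0$, until it supports $C$. (If it contains $z_0$, move it either way.) Let $p_tq_t$, $0\le t<1$, be the chords obtained on the way. The dilation or translation that maps $p_t,q_t$ to $p,q$ takes $C$ to a homothet $H_t$, and some point $z_t$ to $z$. The homothet $H_t$ depends continuously on $t$, and it has $p$ and $q$ on its boundary.

We check that $z\in H_t$, that is, $z_t\in C$. If $z_0$ lies on the chord $p_0q_0$, then $z_t$ is an inner point of the chord $p_tq_t$. Otherwise, by convexity, the triangle $T=p_tq_tz_0$ meets the line $p_0q_0$ within the chord $p_0q_0$. Hence the base angles of $T$ are at least as large as those of $p_0q_0z_0$, which equal those of $p_tq_tz_t$. So $z_t$ lies in $T$, but not on its base, and therefore $z_t\in C$.

For $t$ close to $1$, the chord $p_tq_t$ is shorter than $pq$, since otherwise a limit of these chords would be a boundary segment parallel to $pq$ and at least as long. For such $t$, the ratio of $H_t$ exceeds $1$, so $H_t$ is not empty. Let $t^*$ be the infimum of those $t$ for which $H_t$ is not empty. Then $H_{t^*}$ is empty, so its ratio is at most $1$, and it has a third point of $X$ on its boundary. Two of the three points lie on the same arc, contradicting Claim~\ref{claim:three}'.
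\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The coverings above can be made locally finite. By compactness, each closed square of the unit grid is covered $m$ times by finitely many of the members that meet it. Keeping only these members, we get an $m$-fold covering, and it still does not split.

Theorem~\ref{thm:disk} holds for closed disks as well. Indeed, no point of $X$ lies on the boundary of a member of $\D$, and the unit disks in Lemma~\ref{lem:empty} can be chosen so that their closures avoid $X$.

The vectors in Lemma~\ref{lem:centers} can be given explicitly, for example as $v_i=(10^{-i},\frac34\cdot100^{-i})$. If $(x,y)=v_i+\sum_{j>i}\lambda_jv_j$ with all $|\lambda_j|\le1$, then $100^iy$ lies between $0.74$ and $0.76$, while $100^i(x^2+y^2)$ lies between $0.79$ and $1.25$. So $(x,y)\in K$. The offset $(\eps/3,\eps^2/10)$ used in~\cite{PP} lies in the same crescent.

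The family $\D$ has $2^{2m-1}-1$ members. If a word is declared a leaf as soon as one sign has occurred in it $m$ times, the proof is unchanged and only $\binom{2m}{m}-1$ disks remain. The incidences (\ref{incidence}) then describe exactly the hypergraph $\Hyp(m,m)$ of~\cite{P10,PP}.

Finally, Theorem~\ref{thm:convex} does not apply to the semidisk, since one of any two parallel supporting lines passes through a corner. Our argument therefore does not answer the following question.

\begin{problem}[Pach and P\'alv\"olgyi~\cite{PP}]
Do all sufficiently thick coverings of the plane with translates of an open semidisk split?
\end{problem}

\end{document}
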